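\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,chngcntr,enumitem}
\renewcommand{\thesection}{\Alph{section}}
\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{icorollary}[itheorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{note}{Note}
\newcommand{\CC}{\mathbb C}\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\VV}{\mathbb V}
\newcommand{\F}{\mathscr F}\newcommand{\G}{\mathscr G}
\newcommand{\E}{\mathscr E}\newcommand{\K}{\mathscr K}
\newcommand{\sP}{\mathscr P}\newcommand{\sQ}{\mathscr Q}
\newcommand{\sN}{\mathscr N}\newcommand{\OO}{\mathscr O}
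\newcommand{\mm}{\mathfrak m}\newcommand{\fC}{\mathfrak C}
\newcommand{\db}{\bar\partial}
\newcommand{\tW}{\widetilde W}\newcommand{\tQ}{\widetilde Q}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}\DeclareMathOperator{\res}{res}

\begin{document}

\title[Chen--Jiang decompositions and large local systems]{Chen--Jiang decompositions over varieties with large local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pareschi, Popa and Schnell proved a decomposition theorem for higher direct images of canonical bundles under maps to compact complex tori. We extend it to targets with non-abelian fundamental group. We also show that, for every holomorphic map to a compact K\"ahler manifold with a large semisimple local system, all these direct images become globally generated on a finite \'etale cover. For surjective maps, semisimplicity is not needed.
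\end{abstract}
\maketitle

\section{Introduction}

Let $f\colon X\to T$ be a holomorphic map from a compact K\"ahler manifold to a compact complex torus. Extending a theorem of Chen and Jiang \cite{CJ}, Pareschi, Popa and Schnell \cite[Theorem~A]{PPS} showed that $R^jf_*\omega_X$ is a direct sum of torsion twists of pullbacks of M-regular sheaves. It therefore becomes globally generated on a finite \'etale cover of $T$; see \cite{LPS}. Later work has treated pluricanonical bundles and klt pairs \cite{LPS,Jiang,Meng}, and has given a proof without Hodge modules in the projective case \cite{Vil}. These papers rely on the Fourier--Mukai transform, so the target is always a torus. Here we replace the torus by a variety whose fundamental group has a sufficiently nontrivial linear representation.

\begin{definition}
Let $Y$ be a compact normal complex variety.
\begin{enumerate}[label=(\roman*)]
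\item A representation $\rho\colon\pi_1(Y)\to\GL_N(\CC)$ is \emph{large} if it has infinite image on the normalization of every positive-dimensional subvariety \cite{Kol}. It has \emph{semisimple monodromy group} if the identity component of the Zariski closure of its image is semisimple.
\item A coherent sheaf on $Y$ is \emph{virtually generated} if its pullback to some finite \'etale cover is globally generated. It is \emph{virtually jet ample} if, for every $r$, there is a finite \'etale cover on which its global sections generate $r$-jets at all points.
\item Let $W$ be projective and $T$ a torus. A coherent sheaf $\F$ on $W\times T$ is \emph{M-regular over $W$} if, for every very ample $\OO_W(1)$, the direct image of $\F\otimes\OO_W(1)$ on $T$ is M-regular and has projective support.
\end{enumerate}
\end{definition}

A virtually jet ample sheaf is ample. Our first result is the decomposition theorem.

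\begin{itheorem}\label{A}
Let $W$ be a normal projective variety that has a large representation with semisimple monodromy group, and let $T$ be a compact complex torus. Let $f\colon X\to W\times T$ be a holomorphic map from a compact K\"ahler manifold such that $X\to W$ is surjective. Then for every $j\geq0$,
\[
 R^jf_*\omega_X\simeq\bigoplus_{k=1}^n(\id_W\times q_k)^*\F_k\otimes L_k .
\]
Here $q_k\colon T\to T_k$ is the quotient by a subtorus, $L_k\in\Pic^0(T)$ has finite order, and the sheaf $\F_k$ on $W\times T_k$ is M-regular over $W$ and virtually jet ample.
\end{itheorem}

When $W$ is a point, this is \cite[Theorem~A]{PPS}. When $T$ is a point, it says that every $R^jf_*\omega_X$ is virtually jet ample, although $W$ may be singular and is not assumed to be hyperbolic. By \cite{CCE}, every compact K\"ahler manifold with a large semisimple representation has a finite \'etale cover that is finite over such a product $W\times T$.

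\begin{note}
It is necessary to pass to the product. Let $Y$ be a double cover of an abelian surface, branched along a smooth ample curve. Then $\omega_Y$ is ample, so it is not a pullback from lower dimension. On every finite \'etale cover, its sections are locally of the form $\phi(z_1^2,z_2)+cz_1$ along the ramification curve. So they never generate $2$-jets.
\end{note}

Global generation, on the other hand, holds on $Y$ itself, and also for maps with arbitrarily singular image.

\begin{itheorem}\label{B}
Let $f\colon X\to Y$ be a holomorphic map of compact K\"ahler manifolds, and let $\rho$ be a large representation of $\pi_1(Y)$. Assume one of the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The representation $\rho$ is semisimple. More generally, it may be the direct sum of a semisimple representation and the monodromy of a graded-polarizable integral variation of mixed Hodge structure.
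\item The map $f$ is surjective.
\end{enumerate}
Then $R^jf_*\omega_X$ is virtually generated for every $j\geq0$.
\end{itheorem}

Case (a) includes complex tori, compact locally symmetric varieties of non-compact type, and abelian schemes over the latter. It also includes products of these, and all manifolds finite over such products. Largeness is the optimal hypothesis, in the following sense.

\begin{icorollary}\label{C}
Let $Y$ be a projective manifold, and let $\rho$ be a faithful semisimple representation of $\pi_1(Y)$. Then $\rho$ is large if and only if $R^jf_*\omega_X$ is virtually generated for all $j$ and all maps $f\colon X\to Y$ from compact K\"ahler manifolds.
\end{icorollary}

We use the results of \cite{PPS} for the abelian directions. The main new work concerns semisimple monodromy groups and is done in Chapter~\ref{ch:ss}. Eyssidieux \cite{Eys} and Deng and Yamanoi \cite{DY} provide variations of Hodge structure and harmonic maps to buildings that together detect all tangent directions of $W$. Composing them with Busemann functions gives plurisubharmonic functions of linear growth on a covering space. For a building, the curvature of such a function is concentrated on a set of measure zero. We show that it is nevertheless positive on every nonzero \emph{holomorphic} form (Proposition~\ref{key}). This gives a spectral gap for $\db$, hence many $L^2$ sections, and L\"uck's approximation theorem transfers these to finite covers.

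The use of spectral gaps on covering spaces goes back to Gromov \cite{Gro}. The closest earlier results for non-abelian groups concern the canonical bundle of the target itself. They are Yeung's very ampleness theorem for towers of coverings \cite{Yeung}, and the $L^2$ vanishing theorems of Jost--Zuo \cite{JZ} and Deng--Wang \cite{DW}. Our treatment of unipotent directions starts from an idea of Eyssidieux, Katzarkov, Pantev and Ramachandran \cite{EKPR}.

\medskip\noindent
\textbf{The remaining case.}
We do not prove Theorem~\ref{B} when neither (a) nor (b) holds. The two assumptions are needed only in Lemma~\ref{characters}, to construct enough finite covers of $Y$. The unrestricted statement would imply that $\widehat\pi_1(E)\to\widehat\pi_1(Y)$ is injective for every elliptic curve $E\subseteq Y$. We cannot prove this when $\rho$ is non-integral and unipotent on $E$.

\section{Higher direct images}

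\subsection{Holomorphic forms}\label{forms}

Let $h\colon X\to Z$ be a proper surjective map from a connected K\"ahler manifold $(X,\lambda_X)$ of dimension $n$ to a reduced complex space. Let $Z^\circ$ be a dense Zariski-open subset of the smooth locus over which $h$ is a submersion. Denote by $\K^j\subseteq h_*\Omega_X^{n-j}$ the sheaf of forms that, over $Z^\circ$, are divisible by the pullback of a local generator of $\omega_{Z^\circ}$.

\begin{theorem}[Takegoshi \cite{Tak}]\label{tak}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item The map $\gamma\mapsto[\gamma\wedge\lambda_X^j]$ is an isomorphism $\K^j\simeq R^jh_*\omega_X$.
\item If $p\colon Z\to Z'$ is projective and $L$ is $p$-ample, then $R^ip_*(R^jh_*\omega_X\otimes L)=0$ for $i>0$.
\end{enumerate}
The same holds with coefficients in a unitary flat line bundle.
\end{theorem}

In (a), surjectivity is \cite[Theorem~5.2]{Tak}, and injectivity is the hard Lefschetz theorem on the smooth fibers. We use three consequences.

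First, $R^jh_*\omega_X$ is torsion-free and is a direct summand of $h_*\Omega_X^{n-j}$. Second, $\mathbf Rh_*\omega_X\simeq\bigoplus_jR^jh_*\omega_X[-j]$, because (a) lifts to the Dolbeault complex. Third, over $Z^\circ$ we have $\K^j=\omega_{Z^\circ}\otimes E$, where $E$ is the bundle of holomorphic $(n-\dim Z-j)$-forms on the fibers. The Hodge metric on $E$ is Nakano semipositive, by Griffiths' curvature formula. By Fubini's theorem, the $L^2$ norm of a section of $\omega_{Z^\circ}\otimes E$ is, up to a constant, its $L^2$ norm as a form on $X$. Hence $\K^j$ is the sheaf of holomorphic sections of $\omega_{Z^\circ}\otimes E$ that are locally $L^2$ on $Z$.

We also use Grauert's comparison theorem. Given a vector bundle $\E$ on $X$, a point $z\in Z$ and $k\geq1$, one has
\begin{equation}\label{grauert}
 \operatorname{im}\bigl(R^jh_*(\mm_z^l\E)\to R^jh_*\E\bigr)\subseteq\mm_z^k\,R^jh_*\E\qquad(l\gg0).
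\end{equation}
By Skoda's theorem, the multiplier ideal $\mathcal J(\mm_z^l\OO_X)$ may be used in place of $\mm_z^l$.

\begin{definition}
A coherent sheaf on a complex space $Y$ is \emph{geometric} if it is a direct summand of a finite sum of sheaves $R^jf_*\omega_X$, with $X$ connected K\"ahler and $f\colon X\to Y$ proper. Given a map $Y\to W$, it is \emph{geometric over $W$} if the maps $X\to W$ can be taken surjective.
\end{definition}

Both classes are stable under proper higher direct images (over $W$), by the splitting above, and under finite \'etale pullback. Cyclic covers of $X$ show that they are stable under twisting by torsion line bundles and, for compact $Y$, by globally generated ones.

\subsection{Cup products}

We say that a morphism $c$ \emph{splits} if $ctc=c$ for some morphism $t$. Equivalently, its kernel and its image are direct summands.

\begin{lemma}\label{cup}
Let $f\colon X\to Y$ and $\pi\colon Y\to P$ be proper, with $X$ connected K\"ahler. Put $h=\pi f$ and $Z=h(X)$. Let $H\subseteq H^1(Y,\RR)$ be a finite-dimensional subspace whose image in $H^1(X_z,\RR)$ is a sub-Hodge structure for all $z\in Z^\circ$. Then for $\F=R^jf_*\omega_X$, the cup product
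\[
 c\colon\textstyle\bigwedge^kH_\CC\otimes\pi_*\F\to R^k\pi_*\F
\]
splits. The same holds for direct summands of finite sums of such sheaves.
\end{lemma}

\begin{proof}
A direct sum of morphisms splits if and only if each summand does. So it suffices to treat $c\colon\bigwedge^kH_\CC\otimes R^jh_*\omega_X\to R^{j+k}h_*\omega_X$.

The images of $H$ form a polarized variation of Hodge structure on $Z^\circ$ with constant local system $H'$. Let $\vartheta\in\bigwedge^2H'$ be dual to the polarization. At each point, $\vartheta=i\sum\xi_a\wedge\bar\xi_a$ for an orthonormal basis $\xi_a$ of $F^1_zH'_\CC$. Fix a basis $e_a$ of a real Lagrangian subspace of $H'$, and lift it to $H$. This subspace is complementary to every $F^1_z$. Hence $\vartheta=\sum\zeta_a(z)\wedge e_a$, with $\zeta_a(z)\in F^1_z$ holomorphic in $z$. There is no monodromy, so the period map extends to a resolution of $Z$, and the $\zeta_a$ are locally bounded on $Z$.

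Over $Z^\circ$, define
\[
 c'\colon\K^{j+k}\to\textstyle\bigwedge^kH_\CC\otimes\K^j,\qquad c'(\gamma)=\sum_{|I|=k}e_I\otimes(\zeta_I\wedge\gamma).
\]
The Hodge norm of $\zeta_I\wedge\gamma$ on a fiber is a cup product. We can compute it by representing $\zeta_a$ as a bounded combination of fixed closed forms on $X$. It is therefore at most a constant times the norm of $\gamma$, locally on $Z$. So $c'$ preserves the $L^2$ condition and extends over $Z$.

Up to a nonzero constant, $u=cc'$ sends $\gamma$ to $[\vartheta^k\wedge\gamma\wedge\lambda_X^j]$. After rescaling $c'$, we thus have
\[
 \langle u\gamma,\gamma'\rangle=\sum_I\langle\xi_I\wedge\gamma,\xi_I\wedge\gamma'\rangle
\]
on each smooth fiber. There $u$ is self-adjoint, and its kernel is the orthogonal complement of the image of $c$. The coefficients of its characteristic polynomial are holomorphic and real, hence constant. Consequently $u\Phi(u)c=c$ over $Z^\circ$ for some polynomial $\Phi$. By torsion-freeness this holds everywhere, and we take $t=c'\Phi(u)$.
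\end{proof}

\subsection{Complex tori}

For a coherent sheaf $\F$ on a torus $T$, let $S^k(\F)$ be the set of $L\in\Pic^0(T)$ with $H^k(T,\F\otimes L)\ne0$. The sheaf is GV if $\operatorname{codim}S^k(\F)\geq k$ for all $k$. It is M-regular if the inequality is strict for $k\geq1$.

\begin{theorem}[Pareschi--Popa--Schnell]\label{pps}
Let $\F$ be a geometric sheaf on $T$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item It is a finite direct sum of sheaves $q^*\G\otimes L$, where $q$ is the quotient by a subtorus, $\G$ is M-regular with projective support, and $L\in\Pic^0(T)$ is torsion.
\item The $H^*(T,\OO_T)$-module $H^*(T,\F)$ is generated in degree zero.
\item If $\F=R^jf_*\omega_X$, then $S^k(\F)$ is a finite union of torsion translates of subtori of codimension at least $k$.
\end{enumerate}
\end{theorem}

See \cite[Theorems~A and~C, and Chapter~D]{PPS}. Part (a) passes to direct summands by the Krull--Schmidt theorem, since $q^*$ is fully faithful.

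The dual of the Fourier--Mukai transform is a contravariant equivalence $\F\mapsto\widehat\F$ of derived categories. It takes skyscraper sheaves of length one to line bundles, and $L^{-1}\in\Pic^0(T)$ to the skyscraper sheaf $\CC(L)$. It takes GV-sheaves to sheaves, and M-regular sheaves to torsion-free sheaves \cite[Chapter~D]{PPS}. In particular,
\begin{equation}\label{FM}
 H^k(T,\F\otimes L)=\Ext^k\bigl(\widehat\F,\CC(L)\bigr).
\end{equation}
A nonzero map from a line bundle to a torsion-free sheaf is nonzero at a general point. So an M-regular sheaf $\F$ is generated by the spaces $H^0(\F\otimes L)\otimes L^{-1}$, with $L$ in any nonempty open set. This is the continuous global generation of \cite{PP}.

\begin{lemma}\label{Mjets}
If $\F$ is M-regular and $r\geq0$, then sections of $[n]^*\F$ generate $r$-jets everywhere for some $n\geq1$. Hence every geometric sheaf on $T$ becomes globally generated after pullback by some $[n]$.
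\end{lemma}

\begin{proof}
Generation of $r$-jets is an open condition, so we may work at one point, with linear coordinates $z$ centered there. Let $\xi$ be a functional on $r$-jets that kills the sections of all $[n]^*\F$. Consider a holomorphic family of sections of $\F\otimes L_\alpha$, where $\alpha$ is a linear coordinate near a general point of $\Pic^0(T)$. In the unitary flat frame of $L_\alpha$, its germ is $\phi_\alpha e^{-\bar\alpha\cdot z}$, with $\phi_\alpha$ holomorphic in $\alpha$. We have $\xi(\phi_\alpha e^{-\bar\alpha\cdot z})=0$ when $L_\alpha$ is torsion, hence for all $\alpha$. Differentiating in $\bar\alpha$ shows that $\xi$ kills the whole submodule generated by $\phi_\alpha$. These submodules generate the stalk, so $\xi=0$. The second assertion now follows from Theorem~\ref{pps}(a).
\end{proof}

\begin{lemma}\label{criterion}
Let $\sQ$ be a GV-sheaf on $T$. Let $\Theta\subseteq\Pic^0(T)$ be a subset that, for every $k\geq0$, is dense in each component of $S^k(\sQ)$ of codimension $k$. Suppose that $H^*(T,\sQ\otimes L)$ is generated in degree zero for all $L\in\Theta$. Then $\sQ$ is generated by the spaces $H^0(\sQ\otimes L)\otimes L^{-1}$ with $L\in\Theta$.
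\end{lemma}

\begin{proof}
Otherwise some nonzero map $\sQ\to\CC(t)$ kills all these spaces. Its transform has a nonzero image $\mathscr M\subseteq\widehat\sQ$, on which every map $\widehat\sQ\to\CC(L)$ with $L\in\Theta$ vanishes. By \eqref{FM} and generation in degree zero, all restriction maps
\[
 \Ext^k\bigl(\widehat\sQ,\CC(L)\bigr)\to\Ext^k\bigl(\mathscr M,\CC(L)\bigr)
\]
vanish for $L\in\Theta$.

Let $V$ be a component of the support of $\mathscr M$, and let $k$ be its codimension. The group on the right is nonzero for $L\in V$. For general $L\in V$ the map is surjective, because the locus where $\widehat\sQ/\mathscr M$ has projective dimension $>k$ has codimension $>k$. Thus $V\subseteq S^k(\sQ)$, and $V$ is a component because $\sQ$ is GV. A general point of $V$ can then be chosen in $\Theta$, which is a contradiction.
\end{proof}

\section{Semisimple monodromy groups}\label{ch:ss}

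\subsection{Main result}\label{shaf}

Let $Q$ be a projective manifold. We use Simpson's absolutely constructible subsets of the character varieties $M_B(Q,G)$ \cite{Sim93}. This class contains $M_B(Q,G)$ and is stable under Boolean operations and passage to connected components. It is also stable under images and preimages by the maps induced by morphisms of projective manifolds or of reductive groups. In rank one, the closure of such a set is a finite union of torsion translates of character groups of quotients of $\operatorname{Alb}(Q)$.

Let $G$ be a connected reductive group. Consider the semisimple representations of $\pi_1(Q)$ in the adjoint group of $G$ that act irreducibly on each simple ideal of its Lie algebra. Their adjoint representations form an absolutely constructible set $\fC_G$, defined over $\QQ$. Every member of $\fC_G$ has semisimple monodromy group, since its image in each simple factor is finite or dense.

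We recall two kinds of equivariant pluriharmonic maps $u$ on the universal cover of $Q$; see \cite{GS,Eys} and \cite[\S3]{DW}. We write $dd^c=i\partial\db$.

A semisimple representation $\pi_1(Q)\to\GL_N(K)$, with $K$ a $p$-adic field, gives a map $u$ to the building of ultrametric norms on $K^N$. A basis $v_1,\dots,v_N$ determines an apartment, with coordinates $\log\|v_l\|$. Off a closed set of measure zero, $u$ maps locally into an apartment and has pluriharmonic coordinates $u_l$. On a projective manifold $Q^{sp}$ generically finite over $Q$, the forms $\partial u_l$ become, up to order, global holomorphic forms $\eta_1,\dots,\eta_N$. The form $\Omega_u=\sum i\partial u_l\wedge\db u_l$ extends to a closed continuous form on $Q$.

A polarized complex variation of Hodge structure, with Higgs field $\theta$, gives a map $u$ to the space of hermitian norms. In this case we put $\Omega_u=i\operatorname{tr}(\theta\wedge\theta^*)$.

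In both cases $u$ is Lipschitz, and convex functions pull back to plurisubharmonic (psh) functions. Moreover $dd^c\operatorname{dist}(u,o)^2\geq c\,\Omega_u$ for some $c>0$ and any base point $o$.

\begin{theorem}[Eyssidieux, Deng--Yamanoi]\label{eys}
Let $\fC\subseteq M_B(Q,\GL_N)$ be absolutely constructible and defined over $\QQ$. Let $\Gamma$ be the quotient of $\pi_1(Q)$ by the common kernel of the semisimple representations in $\fC$, and let $\tQ\to Q$ be the corresponding covering.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The space $\tQ$ is holomorphically convex. If $\tQ\to\tW$ is its Remmert reduction, then $W=\tW/\Gamma$ is a normal projective variety.
\item There are finitely many $p$-adic representations in $\fC$, and a polarized complex variation of Hodge structure with monodromy factoring through $\Gamma$, with the following property. If $\Omega$ is the sum of their forms $\Omega_u$, then
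\begin{equation}\label{kahler}
 \Omega+dd^c\psi\geq\lambda_W
\end{equation}
on $Q$, for a continuous function $\psi$ and a K\"ahler form $\lambda_W$ on $W$.
\end{enumerate}
\end{theorem}

See \cite[Th\'eor\`eme~3 and \S5.4]{Eys} and \cite[Theorems~C and~4.22]{DY}. We use the result as an inequality so that the normalization of the metrics on the buildings plays no role. Taking intersection numbers in \eqref{kahler} shows that $\Omega$ has rank at least $\dim W$ on a nonempty open set.

The group $\Gamma$ is linear: the sum of generic members of the irreducible components of $\fC$ is faithful. By Selberg's lemma, we can replace $\Gamma$ by a torsion-free subgroup of finite index, and $Q$ and $W$ by the corresponding quotients of $\tQ$ and $\tW$. Then $\tW\to W$ is a covering space. Property (b) persists, because finite pullbacks of K\"ahler classes are K\"ahler.

\begin{definition}
A pair $(W,\Gamma)$ obtained in this way from a subset $\fC\subseteq\fC_G$ is called \emph{admissible}.
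\end{definition}

A \emph{tower} is a sequence $W_\nu=\tW/\Gamma_\nu$, where the $\Gamma_\nu$ are decreasing normal subgroups of finite index with trivial intersection. Put $\widehat W=\varprojlim W_\nu$. We denote pullbacks of a sheaf to covering spaces by the same letter.

\begin{theorem}\label{ss}
Let $(W,\Gamma)$ be admissible, and let $\sP$ be a sheaf on $W$ that is geometric over $W$. Fix a tower, an integer $k\geq1$, and distinct points $\hat w_1,\dots,\hat w_l\in\widehat W$, lying over $w_1,\dots,w_l\in W$. Then for $\nu\gg0$, evaluation at these points is a surjection
\[
 H^0(W_\nu,\sP)\to\bigoplus_i\sP/\mm_{w_i}^k\sP.
\]
\end{theorem}

The proof occupies the rest of this chapter. We may assume that $m=\dim W>0$ and that $\sP=R^jh_*\omega_X=\K^j$ for a surjective map $h\colon X\to W$. Let $W^\circ$ be the complement of a hypersurface section, chosen so that $W^\circ$ is smooth and both $X$ and $Q$ are smooth over it. Write $\sP=\omega_{W^\circ}\otimes E$ on $W^\circ$, as in \S\ref{forms}. Continuous psh functions on $\tQ$ are constant on the fibers of $\tQ\to\tW$, and we regard them as functions on $\tW$.

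\subsection{Busemann functions}

Let $u$ be one of the maps in Theorem~\ref{eys}(b). For a nonzero vector $e$ in an exterior power of the representation, put $b_e=\log\|e\|_u$. This function is Lipschitz on $\tQ$, uniformly in $e$.

It is also psh. In the $p$-adic case, $\log\|e\|$ is convex on the building: on an apartment it has the form $\max_I(c_I+\sum_{l\in I}x_l)$. For any harmonic bundle and any flat section $e$, write $\theta=A\,dz$ on a holomorphic disc. At a point where $\|e\|=1$, one computes
\begin{equation}\label{hess}
 \partial_z\partial_{\bar z}\log\|e\|=\|Ae\|^2+\|A^*e\|^2-2|\langle Ae,e\rangle|^2\geq0.
\end{equation}
Equality holds exactly when $e$ is an eigenvector of both $A$ and $A^*$.

Choose a basis $e_1,e_2,\dots$ of each representation. Let $b$ be the sum of the functions $b_{e_1\wedge\dots\wedge e_k}$, over all $k$ and all $u$. Let $\mathscr B$ be the set of functions so obtained, modulo constants. It is $\Gamma$-invariant. It is compact for locally uniform convergence, being a continuous image of a product of flag varieties over local fields.

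For an $E$-valued $(m-1,0)$-form $\gamma$, let $\{\gamma,\gamma\}$ be the semipositive form $i^{(m-1)^2}\gamma\wedge\bar\gamma$, contracted with the metric of $E$.

\begin{proposition}\label{key}
Let $b\in\mathscr B$, and let $\gamma$ be a holomorphic $E$-valued $(m-1)$-form on $\tW^\circ$. If the measure $dd^cb\wedge\{\gamma,\gamma\}$ is zero, then $\gamma=0$.
\end{proposition}

\begin{proof}
By positivity and the Cauchy--Schwarz inequality, $\partial\db b_e\wedge\gamma=0$ for each summand $b_e$ of $b$. Pull everything back to $\tQ$. We will show that $\gamma$ has zero wedge product with all coefficients of $\theta$ and with all the forms $\eta_l$. On a nonempty open set these span a space of dimension at least $m$, by the bound on the rank of $\Omega$. Since $\gamma$ has degree $m-1$, it must then vanish.

\emph{Step 1: the variation of Hodge structure.} Consider a null direction of $\sum_kdd^cb_{e_1\wedge\dots\wedge e_k}$. By \eqref{hess}, both $A$ and $A^*$ preserve a complete flag, so $A$ is diagonalizable. It is also nilpotent, so $A=0$. It follows that $\theta\wedge\gamma=0$.

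\emph{Step 2: for $p$-adic $u$, each summand satisfies $\partial b_e\wedge\gamma=0$.} Let $Q'$ be a connected component of $Q^{sp}\times_Q\tQ$. Near almost every point of $Q'$, the form $\partial b_e$ equals one of the forms $\eta_I=\sum_{l\in I}\eta_l$. Let $\Phi$ be the set of those $\eta_I$ that occur in this way, and fix $\eta\in\Phi$. The form $\partial b_e\wedge\gamma$ is $\db$-closed, hence holomorphic. By analytic continuation, $(\eta'-\eta)\wedge\gamma=0$ for every $\eta'\in\Phi$.

Among the differences $\eta'-\eta$, choose a maximal collection with $\sigma=\sigma_1\wedge\dots\wedge\sigma_s\ne0$. It suffices to show that $\eta\wedge\sigma=0$, because $\eta$ is then generically in the span of the $\sigma_i$.

Suppose that $\eta\wedge\sigma\ne0$. Let $\lambda$ be a K\"ahler form on $Q^{sp}$, and put $n=\dim Q^{sp}$. Define a real vector field $V$ on $Q^{sp}$ by
\[
 \iota_V\lambda^n=\operatorname{Im}\eta\wedge i^{s^2}\sigma\wedge\bar\sigma\wedge\lambda^{n-s-1}.
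\]
The right side is closed, so the flow $\phi_t$ of $V$ preserves volume. Every difference $\eta'-\eta$ vanishes on $V$. The function $\mu=2\operatorname{Re}\eta(V)$ is nonnegative and has positive integral.

For $g\in\pi_1(Q^{sp})$ we have $b_{ge}=b_e\circ g^{-1}$, so $b_{ge}$ gives the same set $\Phi$. Thus $Vb_{ge}=\mu$ almost everywhere. As $b_{ge}$ is Lipschitz, Fubini's theorem and continuity give
\[
 b_{ge}(x)-b_{ge}(\phi_{-t}x)=\int_{-t}^0\mu(\phi_{t'}x)\,dt'\qquad(x\in Q').
\]
Choose a basis $g_1e,\dots,g_re$ of the span of the orbit of $e$. The group $\pi_1(Q^{sp})$ acts on $g_1e\wedge\dots\wedge g_re$ by a character. This character has finite order, because the monodromy group is semisimple. Hence
\[
 \sum_ib_{g_ie}\geq\log\|g_1e\wedge\dots\wedge g_re\|_u\geq-C,
\]
since the middle term descends to the compact manifold $Q^{sp}$. Now sum the previous identity over $g=g_1,\dots,g_r$, and integrate over a bounded fundamental domain. The left side is bounded above independently of $t$, while the right side equals $rt\int\mu$. This is a contradiction.

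\emph{Step 3.} Some nonempty open set is mapped by $u$ into a single closed alcove. By the Iwasawa decomposition, this alcove lies in an apartment whose basis is adapted to the flag defined by $e_1,e_2,\dots$. On this open set,
\[
 b_{e_1\wedge\dots\wedge e_k}=u_1+\dots+u_k+\text{constant}.
\]
Step 2 gives $\partial u_l\wedge\gamma=0$ there for all $l$. By analytic continuation, $\eta_l\wedge\gamma=0$ everywhere.
\end{proof}

\subsection{The spectral gap}

Fix a complete K\"ahler metric $\lambda\geq\lambda_W$ on $W^\circ$ that has bounded potentials locally on $W$. One can take $C\lambda_W+dd^c\bigl(1/\log(-\log|t|^2)\bigr)$, where $t$ is a section of small norm defining $W\setminus W^\circ$. All $L^2$ existence statements below are instances of H\"ormander's theorem on manifolds admitting a complete K\"ahler metric \cite[Th\'eor\`eme~5.1]{Dem}.

Choose a smooth compactly supported function $\chi\geq0$ on $\tW$ whose translates sum to $1$. Put $d=\sum_g|g|\,\chi\circ g^{-1}$, where $|g|$ is word length. Then $d$ has bounded gradient.

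Let $r=\bigl(\sum_u\operatorname{dist}(u,o_u)^2\bigr)^{1/2}$, which is psh. Fix $b\in\mathscr B$, and put $\varphi=b+C_0(1+r)$, with $C_0$ so large that $\varphi\geq r$. This function is psh and locally Lipschitz on $\tW^\circ$. For a fixed point $x_0$, it satisfies
\begin{equation}\label{coarse}
 |\varphi(gx)-\varphi(gx_0)|\leq C\bigl(1+d(x)\bigr)\qquad(g\in\Gamma,\ x\in\tW).
\end{equation}
Fix $a_0\geq1$. In the next statement, norms and adjoints are taken on $\tW^\circ$ with the weight $e^{-a\varphi}$.

\begin{proposition}\label{gap}
There is $c>0$ such that, for $0<a\leq a_0$, every $\db$-closed $E$-valued $(m,1)$-form $\alpha$ in the domain of $\db^*$ satisfies $\|\db^*\alpha\|\geq c\sqrt a\,\|\alpha\|$.
\end{proposition}

\begin{proof}
\emph{Step 1: an unweighted estimate.} Let $K\subseteq\tW^\circ$ be compact, and let $M,\delta>0$. We claim that there are a compact set $K'\subseteq\tW^\circ$ and a constant $C$ with
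\begin{equation}\label{interior}
 \int_K|\gamma|^2\leq\delta\int_{\tW^\circ}|\gamma|^2e^{-Md}+C\int_{K'}\Bigl(|\db\gamma|^2+dd^cb'\wedge\{\gamma,\gamma\}\Bigr)
\end{equation}
for all $b'\in\mathscr B$ and all smooth $E$-valued $(m-1,0)$-forms $\gamma$.

If not, there are $b_\nu$ and $\gamma_\nu$ with $\int_K|\gamma_\nu|^2=1$, such that $\gamma_\nu$ is bounded in $L^2_{loc}$ and the last integral tends to zero on every compact set. By ellipticity and Rellich's lemma, a subsequence converges strongly in $W^{1,2}_{loc}$ to a holomorphic form $\gamma\ne0$. We may also assume that $b_\nu\to b'\in\mathscr B$ locally uniformly, with locally bounded gradients. One integration by parts against a test function then shows that $dd^cb'\wedge\{\gamma,\gamma\}=0$. This contradicts Proposition~\ref{key}.

\emph{Step 2: summation over $\Gamma$.} Let $\alpha=\gamma\wedge\lambda$ be smooth with compact support, so that $|\alpha|=|\gamma|$. Since $E$ is Nakano semipositive and $dd^c\varphi\geq dd^cb$, the Bochner--Kodaira formula gives
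\[
 \|\db\gamma\|^2+a\int dd^cb\wedge\{\gamma,\gamma\}\,e^{-a\varphi}\leq\|\db\alpha\|^2+\|\db^*\alpha\|^2.
\]
(The formula holds for Lipschitz psh weights by smoothing.) Apply \eqref{interior} to $g^*\gamma$ and $g^*b$, multiply by $e^{-a\varphi(gx_0)}$, and sum over $g\in\Gamma$. The group has at most exponential growth. So by \eqref{coarse} we can fix $M$, depending only on $a_0$, such that
\[
 \sum_ge^{-Md(g^{-1}x)}e^{-a\varphi(gx_0)}\leq Ce^{-a\varphi(x)}.
\]
For every $K$ and every $\delta>0$, we conclude that
\begin{equation}\label{summed}
 \|\alpha\|^2_{\Gamma K}\leq\delta\|\alpha\|^2+\frac{C_{K,\delta}}a\bigl(\|\db\alpha\|^2+\|\db^*\alpha\|^2\bigr).
\end{equation}
Since $\lambda$ is complete, this extends to all $\alpha$ in the domains of $\db$ and $\db^*$.

\emph{Step 3: no concentration along the boundary.} Cover $W$ by finitely many small Stein open sets, and choose a subordinate smooth partition of unity. Let $U_i$ and $\chi_i$ be all their lifts to $\tW$. The oscillation of $\varphi$ on $U_i$ and the gradient of $\chi_i$ are uniformly bounded.

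Let $\alpha$ be as in the statement. As $\lambda$ has bounded potentials, we can solve $\db v_i=\alpha$ on $U_i\cap\tW^\circ$ with $\|v_i\|_{U_i}\leq C\|\alpha\|_{U_i}$. Then $\alpha=\db v+\beta$, where
\[
 v=\sum_i\chi_iv_i,\qquad\beta=\sum_{i,l}\chi_l\,\db\chi_i\wedge(v_l-v_i),\qquad\|v\|+\|\beta\|\leq C\|\alpha\|.
\]
By \S\ref{forms}, $v_l-v_i$ is a holomorphic form on the preimage of $U_i\cap U_l$ in $\widetilde X=X\times_W\tW$. Over $\operatorname{Supp}\chi_i\cap\operatorname{Supp}\chi_l$, its supremum is at most a constant times its $L^2$ norm. The part of $X$ lying outside the image of $K$ has small volume when $K$ is large. So we can fix $K$, independently of $a$ and $\alpha$, such that the norm of $\beta$ outside $\Gamma K$ is at most $\frac12\|\alpha\|$.

From $\|\alpha\|^2=\langle v,\db^*\alpha\rangle+\langle\beta,\alpha\rangle$ we now get
\[
 \|\alpha\|\leq2C\bigl(\|\db^*\alpha\|+\|\alpha\|_{\Gamma K}\bigr).
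\]
Combining this with \eqref{summed} for small $\delta$ proves the proposition.
\end{proof}

\subsection{Square-integrable sections}

For $a\geq0$, let $\mathcal H_a$ be the space of sections of $\sP$ on $\tW$ that are $L^2$ with weight $e^{-a\varphi}$. These spaces increase with $a$, and the inclusions are continuous. By \eqref{grauert}, the jets of a section depend continuously on the corresponding form on $\widetilde X$.

\begin{proposition}\label{L2}
For every finite set $\Sigma\subseteq\tW$ and every $k$, the map $\mathcal H_0\to\bigoplus_{y\in\Sigma}\sP/\mm_y^k\sP$ is surjective.
\end{proposition}

\begin{proof}
We first prove this for $\mathcal H_a$ with $a$ large. By \eqref{kahler}, the function $\varphi_0=Cr^2+\psi$ satisfies $dd^c\varphi_0\geq\lambda_W$ for some $C$. Choose $R$ with $r<R$ on $\Sigma$. Define
\[
 \varphi_1=\max\bigl(\varphi_0,M(r-R-1)\bigr)\ \text{ on }\{r<R+2\},\qquad\varphi_1=M(r-R-1)\ \text{ elsewhere}.
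\]
For large $M$, this function is psh, equals $\varphi_0$ near $\Sigma$, and is at most $C(1+\varphi)$.

Given germs $s_y$, let $s'$ be the sum of their products with cutoff functions. Solve $\db v=\db s'$ on $\tW^\circ$ with the psh weight
\[
 M'\varphi_1+l\sum_y\chi_y\log|w-y|^2.
\]
Here $w$ is a local embedding, the $\chi_y$ are cutoff functions, and $M'\gg l\gg0$. This is possible because the curvature is at least $\lambda_W$ on the support of $\db s'$. Then $s'-v$ lies in $\mathcal H_a$ for large $a$. It has the prescribed jets, by \eqref{grauert}.

It remains to show that $\mathcal H_0$ is dense in $\mathcal H_{a_0}$ for every $a_0$. We use the argument of Combes and Thomas \cite{CT}. Fix $0<a\leq a_0$, and let $\Pi$ be the orthogonal projection onto $\mathcal H_a$. Let $\mathsf T$ be the operator $\db$ from $(m,0)$-forms to $(m,1)$-forms, and let $D=\mathsf T+\mathsf T^*$ act on the direct sum of the two spaces. Put $\sigma=c\sqrt a$. By Proposition~\ref{gap}, the self-adjoint operator $D$ has no nonzero spectrum in $(-\sigma,\sigma)$.

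If $\phi$ is a bounded Lipschitz function with $|\db\phi|\leq\sigma/4$, then $e^\phi De^{-\phi}=D+B$ with $\|B\|\leq\sigma/4$. Integrating the resolvent over the circle of radius $\sigma/2$ gives $\|e^\phi\Pi e^{-\phi}\|\leq2$. Take $\phi=\min(c'\sqrt a\,d,R)$, with $c'>0$ small, and let $R\to\infty$. For every compactly supported $v$, we find that $e^{c'\sqrt a\,d}\,\Pi v$ is $L^2$ with weight $e^{-a\varphi}$.

Since $\varphi\leq C(1+d)$, it follows that $\Pi v\in\mathcal H_{a'}$, where $a'=\max(0,a-c''\sqrt a)$ and $c''>0$ is independent of $a$. The sections $\Pi v$ are dense in $\mathcal H_a$, so $\mathcal H_{a'}$ is dense in $\mathcal H_a$. The iteration $a\mapsto a'$ reaches $0$ after finitely many steps.
\end{proof}

\subsection{Passage to finite covers}

Put $X_\nu=\widetilde X/\Gamma_\nu$. The next lemma combines Kazhdan's inequality with L\"uck's theorem. For forms of top degree, compare \cite{YY}.

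\begin{lemma}\label{luck}
Every $L^2$ holomorphic $p$-form $\gamma$ on $\widetilde X$ is a locally uniform limit of pullbacks of holomorphic forms $\gamma_\nu$ on $X_\nu$, with $\|\gamma_\nu\|_{X_\nu}\to\|\gamma\|_{\widetilde X}$.
\end{lemma}

\begin{proof}
Let $B_\nu$ and $B$ be the reproducing kernels for $L^2$ harmonic $(p,q)$-forms on $X_\nu$ and $\widetilde X$. Harmonic forms of norm one on the $X_\nu$ are uniformly bounded and equicontinuous, and their local limits on $\widetilde X$ have norm at most one. Hence $\limsup B_\nu(v,v)\leq B(v,v)$ for every covector $v$ of type $(p,q)$. Integrating the trace gives
\[
 \limsup\frac{h^{p,q}(X_\nu)}{[\Gamma:\Gamma_\nu]}\leq h^{p,q}_{(2)}(\widetilde X).
\]
By \cite{Luck}, the normalized Betti numbers converge to the $L^2$ Betti numbers. The Hodge decomposition therefore forces convergence, with equality, for each $(p,q)$. By equicontinuity, $B_\nu(v,v)\to B(v,v)$ for all $v$.

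Any local limit of $B_\nu(\cdot,v)$ now has the same value at $v$ as $B(\cdot,v)$, and no larger norm. It thus equals $B(\cdot,v)$. So the inner products $B_\nu(v',v)$ converge too. This proves the lemma for linear combinations of the forms $B(\cdot,v)$, and these are dense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ss}]
The space $\widehat W$ is a disjoint union of leaves, namely the translates of $\tW$ under $\varprojlim\Gamma/\Gamma_\nu$. Disjoint compact subsets of $\widehat W$ have disjoint images in $W_\nu$ for large $\nu$.

Fix one leaf and identify it with $\tW$. By Proposition~\ref{L2}, some $\gamma\in\mathcal H_0$ has prescribed jets at the points $\hat w_i$ on this leaf. Approximate $\gamma$ as in Lemma~\ref{luck}. Since the norms converge, the forms $\gamma_\nu$ tend to zero locally uniformly over every other leaf. Applying the projection $h_*\Omega_X^{n-j}\to\sP$, we get sections of $\sP$ on $W_\nu$. Their jets tend to the prescribed ones on our leaf, and to zero at the remaining points.

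So the images of the maps in the theorem form an increasing sequence of subspaces with dense union. The target has finite dimension, and the theorem follows.
\end{proof}

\section{The decomposition theorem}

\subsection{Proof of Theorem~\ref{A}}

\begin{lemma}\label{adm}
A variety $W$ as in Theorem~\ref{A} has an admissible finite \'etale cover.
\end{lemma}

\begin{proof}
We may assume that the large representation $\rho$ has connected Zariski closure $G$. Let $Q\to W$ be a resolution. Consider the members of $\fC_G$ that are trivial on resolutions of all irreducible components of all fibers. By noetherianity finitely many of these conditions suffice, so this set is absolutely constructible. Let $\fC$ be the union of the Galois conjugates of its connected component through $\operatorname{Ad}\rho$.

A connected component of the preimage in $\tQ$ of a fiber is a union of compact subvarieties. It is compact, because $\tQ$ is holomorphically convex. So the fundamental group of the fiber has finite image in $\Gamma$. The trace of an element of finite order is locally constant on $\fC$, and $\rho$ is trivial on the fiber. Hence this image is trivial.

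Thus $\tQ$ is the pullback of a covering space of $W$. Since $\rho$ is large, that covering has no compact subvarieties of positive dimension. It is therefore the Remmert reduction of $\tQ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $p\colon W\times T\to T$ be the projection. Let $\F$ be an indecomposable sheaf on $W\times T$ that is geometric over $W$. We show, by induction on $\dim T$, that $\F$ is a torsion twist of the pullback of a sheaf that is geometric and M-regular over $W$. As in \cite{CJ,Vil}, the point is to split a trace map.

Suppose that $\F$ is not itself M-regular over $W$. Apply Theorem~\ref{pps}(a) and twist $\F$ by a torsion line bundle. Then some $p_*(\F\otimes\OO_W(1))$ has a nonzero summand pulled back from $T/B$, where $B$ is a subtorus of dimension $k>0$. Let $q\colon W\times T\to W\times T/B$ be the quotient map.

The action of $\bigwedge^kH^1(T,\CC)$ from $q_*\F$ to $R^kq_*\F$ factors through the line $H^k(B,\OO_B)$. By Lemma~\ref{cup}, a generator of this line gives a split morphism
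\[
 c\colon q_*\F\to R^kq_*\F.
\]
By Theorem~\ref{tak}(b), the direct image of $c\otimes\OO_W(1)$ on $T/B$ is the corresponding cup product for $p_*(\F\otimes\OO_W(1))$. That product is an isomorphism on the summand pulled back from $T/B$. So $c\ne0$, and $c$ identifies a nonzero summand $\sN$ of $q_*\F$ with a summand of $R^kq_*\F$.

The relative canonical bundle of $q$ is trivial. Relative duality therefore turns the projection $R^kq_*\F\to\sN$ into a morphism $\F\to q^*\sN$. The composition $q^*\sN\to\F\to q^*\sN$ is an isomorphism, as one sees by applying $R^kq_*$. Hence $\F\simeq q^*\sN$. The sheaf $\sN$ is geometric over $W$, and the induction applies.

It remains to show that a sheaf $\F$ that is geometric and M-regular over $W$ is virtually jet ample. Generation of jets is an open condition and persists on further covers. By compactness, it suffices to treat one quotient $\F/\mm_{(w,t)}^k\F$.

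For sufficiently ample $\OO_W(1)$, the stalk of $p_*(\F\otimes\OO_W(1))$ at $t$ surjects onto this quotient. By Lemma~\ref{Mjets}, so do the global sections of $(\id\times[n])^*\F\otimes\OO_W(1)$, for some $n$. Let $\sP$ be the direct image of $(\id\times[n])^*\F$ on $W$. Then $\sP/\mm_w^k\sP$ surjects onto $\F/\mm_{(w,t)}^k\F$. Since $\sP$ is geometric over $W$, we conclude by Lemma~\ref{adm} and Theorem~\ref{ss}.
\end{proof}

\section{Global generation}

\subsection{Reduction to a product}\label{setup}

Let $f\colon X\to Y$ and $\rho$ be as in Theorem~\ref{B}, and put $\F=R^jf_*\omega_X$. We may replace $Y$ by a finite \'etale cover. So assume that the semisimplification $\rho^{ss}$ has connected Zariski closure, and that both $\rho^{ss}$ and its adjoint quotient $\rho^{ad}$ have torsion-free image.

By \cite[Th\'eor\`eme~1]{CCE}, there is a fibration of $Y$ over a normal projective variety that contracts exactly the connected analytic subsets on which $\rho^{ad}$ has finite image. Moreover $\rho^{ad}$ factors through a smooth model $\widehat Y\to P_1$ of this fibration. Let
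\[
 \pi\colon Y\to P
\]
be the Stein factorization of the product of this fibration and the Albanese map. Then $\rho^{ss}$ is trivial on every fiber of $\pi$. In particular, $P=Y$ if $\rho$ is semisimple.

Given a map to $Y$, say that a representation of the fundamental group of the source \emph{comes from $Y$} if it is a direct summand of the pullback of a semisimple representation of $\pi_1(Y)$. This class is closed under sums, duals and tensor products.

\begin{lemma}\label{product}
After replacing $X$ by a compact K\"ahler manifold that surjects onto it, there are an admissible pair $(W,\Gamma)$, a torus $A$, a surjective map $g\colon X\to W$, and a map $a\colon X\to A$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Some faithful representation of $\Gamma$, and all characters of $\pi_1(A)$, pull back to representations that come from $Y$.
\item The maps $g$ and $a$ factor through the Stein factorization $X\to S\to Y$. Connected components of fibers of $(g,a)$ are contracted in $P$.
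\item Let $\G$ be the $j$-th direct image of $\omega_X$ on $S$. Then $\E=(g,a)_*\G$ is generated relative to the projection $W\times A\to W$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $X$ maps to $\widehat Y$, and that $X\to P_1$ factors through a surjection onto a projective manifold $Q$. We may also assume that the Zariski closure $G$ of $\rho^{ad}(\pi_1Q)$ is connected. It is reductive, since pullbacks of harmonic bundles are harmonic. Every semisimple representation of $\pi_1(P_1)$ gives one of $\pi_1(\widehat Y)=\pi_1(Y)$.

Let $\chi_1,\dots,\chi_s$ generate the character group of $G$. For some $N'$, each $\chi_i$ and the adjoint representation of the adjoint group of $G$ occur as summands in pullbacks to $Q$ of semisimple representations of $\pi_1(P_1)$ of rank $N'$. Let $\fC\subseteq\fC_G$ and $\mathfrak X\subseteq M_B(Q,\GL_1)$ be the sets of all members that occur in this way. Both are absolutely constructible and defined over $\QQ$.

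The set $\fC$ gives $(W,\Gamma)$, and it gives $g$ after an \'etale cover of $X$. The closure of $\mathfrak X$ is a union of torsion translates of the character groups of abelian varieties $A_1,\dots,A_l$. Every character of $A_i$ is a quotient of two members of $\mathfrak X$, so it comes from $Y$. Put $A=\operatorname{Alb}(Y)\times\prod A_i$. This proves (i).

By (i), a connected component of a fiber of $f$ lifts to the Stein spaces $\tW$ and $\widetilde A$, so $g$ and $a$ contract it. On a connected component of a fiber of $(g,a)$, the adjoint representation of $G$ is trivial and the $\chi_i$ have finite order. So $\rho^{ad}$ has finite image there, and the Albanese map is constant. This proves (ii).

Choose $\OO_W(1)$ such that $\E\otimes\OO_W(1)$ is generated relative to $A$. By Lemma~\ref{Mjets}, applied to its direct image on $A$, it becomes globally generated after pullback by some $\id\times[n]$. Replace $X$ by a component of its base change under $[n]\colon A\to A$. This gives (iii) and preserves (ii). It preserves (i) because every character of $\pi_1(A)$ is an $n$-th power.
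\end{proof}

\subsection{Sections defined near a fiber}

\begin{proposition}\label{horizontal}
Let $y\in Y$, and let $\sigma$ be a section of $\F$ near the fiber of $\pi$ through $y$. Then the value of $\sigma$ in $\F/\mm_y\F$ is the value of a global section on a finite \'etale cover of $Y$.
\end{proposition}

\begin{proof}
If $X_1\to X$ is a surjection of compact K\"ahler manifolds, then $\omega_X$ is a summand of the top direct image of $\omega_{X_1}$, by the trace map. The statement passes to direct summands. So we may assume the conclusions of Lemma~\ref{product}.

Let $s_1,\dots,s_l\in S$ be the points over $y$, so that $\F_y=\bigoplus\G_{s_i}$. Choose $x_i\in X$ over $s_i$. Write $i\sim i'$ if, for every pointed finite Galois cover $(Y',y')$, the points $(s_i,y')$ and $(s_{i'},y')$ lie in the same component of $S\times_YY'$. Since $f(X)$ need not be normal, we first compare $a$ with functions on $Y$. We claim that
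\begin{equation}\label{glue}
 \mm_{a(s_i)}\OO_{S,s_i}\subseteq\mm_y\OO_{S,s_i},\qquad\text{and}\qquad a(s_i)=a(s_{i'})\ \text{ if }i\sim i'.
\end{equation}

Let $\ell$ be a real linear function on $\widetilde A$ that is integral on the lattice. The character $2^\ell$ gives a flat line subbundle of $f^*\VV$, for some semisimple local system $\VV$ on $Y$. Give $\VV$ a harmonic metric, which is real-analytic. Let $e$ be a multivalued flat section of the line subbundle. With the appropriate sign convention for monodromy, the function $\log_2\|e\|-\ell\circ a$ is single-valued on $X$. It is psh by \eqref{hess}, hence constant.

Letting $\ell$ run through a basis, we see that $a=\phi\circ f$ near $x_i$, where $\phi(z,\bar z)$ is a real-analytic germ on $Y$, in coordinates centered at $y$. Since $a$ and $f$ are holomorphic, comparing power series shows that the holomorphic germ $\phi(z,0)$ has the same property. This proves the first claim.

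Now suppose that $i\sim i'$. Choose a path from $x_i$ to $x_{i'}$, and let $\gamma\in\pi_1(Y,y)$ be its image. In every finite quotient of $\pi_1(Y,y)$, the element $\gamma$ lies in the image of $\pi_1(X,x_i)$. Write the monodromy of $\VV$ over a finitely generated ring $R\subseteq\CC$, in a basis containing $e(x_i)$. Reducing modulo the ideals of finite index, we find that $\gamma e=te$, where $t\in R^\times$ lies in $2^\ZZ$ modulo each such ideal.

By Chevalley's theorem \cite{Che}, every subgroup of the $S$-units of a number field is closed in the congruence topology. So every homomorphism $R\to\overline\QQ$ sends $t$ into $2^\ZZ$. A transcendental $t$ could be specialized to all but finitely many algebraic numbers. Hence $t$ is algebraic, and $t\in2^\ZZ$. The function $\ell\circ a$ therefore changes by an integer along the path. This holds for all $\ell$, which proves \eqref{glue}.

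Next we build compatible towers. Let $\VV$ be a local system on $Y$ whose pullback contains a faithful representation of $\Gamma$ as a summand. Write both representations over one finitely generated ring, in a basis adapted to the summand. Reduction modulo the powers of a maximal ideal defines a tower $W_\nu$ and pointed Galois covers $(Y_\nu,y_\nu)$. On each component of $S\times_YY_\nu$, the map $g$ lifts to $W_\nu$. After composing with one fixed cover, we may assume that inequivalent points $(s_i,y_\nu)$ lie in different components.

Fix an equivalence class $I$. Let $S_\nu$ be the component containing its points, and put $t=a(s_i)$ for $i\in I$. Compatible lifts $S_\nu\to W_\nu$ send the points $(s_i,y_\nu)$ to points $\hat w_i\in\widehat W$. Put $\sP=g_*\G$, which is geometric over $W$.

Let $\hat w$ be one of these points, lying over $w\in W$, and let $J=\{i\in I:\hat w_i=\hat w\}$. By (ii), the section $\sigma$ is defined near the connected components of $(g,a)^{-1}(w,t)$ that contain the points $s_i$ with $i\in J$. Extending it by zero near the other components gives an element of $\E_{(w,t)}$. By (iii), this element is congruent modulo $\mm_t\E$ to some $p_{\hat w}\in\sP_w$. By \eqref{glue}, the germs of $p_{\hat w}$ and $\sigma$ agree modulo $\mm_y\G_{s_i}$ for all $i\in J$.

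Choose $k$ with $\mm_{g(s_i)}^k\G_{s_i}\subseteq\mm_y\G_{s_i}$ for all $i$. For large $\nu$, Theorem~\ref{ss} gives a section of $\sP$ on $W_\nu$ that agrees with $p_{\hat w}$ modulo $\mm_w^k$ at each $\hat w$. Pull it back to $S_\nu$, and extend it by zero to the other components. The sum of these sections over all classes $I$ is a section of $\F$ on $Y_\nu$ with the required value.
\end{proof}

This already proves Theorem~\ref{B} for semisimple $\rho$. In general, we still have to generate $\F$ along the fibers of $\pi$.

\subsection{Tori attached to the fibers}

We first define a class $\mathscr V$ of semisimple local systems on $Y$. In case (a), it consists of the direct sums of copies of $\operatorname{End}(\operatorname{gr}^W\mathbb M)$, where $\mathbb M$ is the given variation of mixed Hodge structure. In case (b), it consists of all semisimple local systems that are trivial on every fiber of $\pi$. In both cases the members of $\mathscr V$ are trivial on the fibers, and $\mathscr V$ is stable under sums and under $\operatorname{Aut}(\CC)$.

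Let $F_p$ be the reduced fiber over $p\in P$. Let $H_p\subseteq H^1(F_p,\CC)$ be the space of classes $\ell(\alpha|_{F_p})$, with $\VV\in\mathscr V$, $\alpha\in H^1(Y,\VV)$ and $\ell\in\VV_p^*$. It is stable under $\operatorname{Aut}(\CC)$, hence defined over $\QQ$. Let $\Lambda_p$ be the image of $H_1(F_p,\ZZ)$ in $H_p^*$. The following lemma is a variant of a construction in \cite{EKPR}.

\begin{lemma}\label{tori}
There is a finite holomorphic map $a_p\colon F_p\to A_p$ to a compact complex torus with lattice $\Lambda_p$, inducing the natural map on $H_1$.
\end{lemma}

\begin{proof}
We use the Hodge theory of harmonic bundles \cite[\S\S1--3]{Sim92}. Write the flat connection of $\VV\in\mathscr V$ as $D=D'+D''$, with $D'=\partial+\theta^*$ and $D''=\db+\theta$. A one-form $\alpha$ is harmonic if and only if $D'\alpha=D''\alpha=0$. Let $\VV_-$ be the harmonic bundle with Higgs field $-\theta$. If $\alpha$ is harmonic for $\VV$, then $\alpha_-=\alpha^{0,1}-\alpha^{1,0}$ is harmonic for $\VV_-$.

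On a resolution $Z$ of any component of any fiber, $\VV$ is trivial, so $\theta|_Z=0$. Hence $\VV$ and $\VV_-$ have the same parallel transport along the fibers. It follows that $\VV_-\in\mathscr V$; in case (a), one has $\VV_-\simeq\VV$. The forms $\frac12(\ell(\alpha)\mp\ell(\alpha_-))$ are closed and real-analytic near $F_p$, and their classes lie in $H_p$. On each $Z$ they have types $(1,0)$ and $(0,1)$ respectively.

Let $H^{1,0}\subseteq H_p$ consist of the classes of closed real-analytic forms near $F_p$ that have type $(1,0)$ on each $Z$. We have shown that $H_p=H^{1,0}+\overline{H^{1,0}}$. The sum is direct, since pluriharmonic functions on each $Z$ are constant. Integrating a basis of $H^{1,0}$ gives a map to a torus with lattice $\Lambda_p$. Locally this map is the restriction of a real-analytic germ $\phi(z,\bar z)$ on $Y$, and it is holomorphic on each $Z$. So it agrees on $F_p$ with $\phi(z,0)$, and it is holomorphic.

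Suppose that $a_p$ contracts a positive-dimensional subvariety, with resolution $Z$. Then every harmonic one-form with values in a member of $\mathscr V$ vanishes on $Z$. Write the connection of $\mathbb M$ in case (a), or of $\rho$ in case (b), as $D+\eta$. Here $D$ is the connection of the semisimplification, and $\eta$ is strictly triangular. By formality \cite[Lemma~2.2 and \S3]{Sim92}, we may assume after a gauge transformation that $D'\eta=0$.

Then $\eta=\alpha+D'\phi$ with $\alpha$ harmonic, so $\eta|_Z=\partial\phi$. The $(1,1)$-part of the flatness equation gives $\db\partial\phi=0$ on $Z$. Hence $\eta|_Z=0$, and $\rho$ is trivial on $Z$. This contradicts largeness.
\end{proof}

Fix $p$. Choose a neighborhood $N$ of $F_p$ that deformation retracts onto it, and a neighborhood $U$ of $p$ with $\pi^{-1}(U)\subseteq N$. We identify $\Pic^0(A_p)$ with the group of unitary characters of $\Lambda_p$, and view its elements as flat line bundles on $N$. For $w\in U$, restriction maps $H_p$ onto $H_w$. So $\Lambda_w\subseteq\Lambda_p$, and we have a surjection of real tori
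\[
 \res\colon\Pic^0(A_p)\to\Pic^0(A_w).
\]
Let $\Theta\subseteq\Pic^0(A_p)$ be the group of characters that become trivial on the preimage of $N$ in some finite Galois cover of $Y$. Its elements are torsion.

\begin{lemma}\label{characters}
Let $w\in U$, and in case \textup{(b)} assume that $w$ is general. If $V\subseteq\Pic^0(A_w)$ is a torsion translate of a subtorus, then $\Theta$ is dense in each connected component $V'$ of $\res^{-1}(V)$.
\end{lemma}

\begin{proof}
The set $V'$ is a torsion translate of a real subtorus. Choose $\VV\in\mathscr V$ and a cocycle $\alpha\colon\pi_1(Y)\to\VV_p$ whose coefficients span $H_p$. It defines an affine representation of $\pi_1(Y)$, in which $\pi_1(F_p)$ acts by translations through an embedding $\Lambda_p\otimes\CC\subseteq\VV_p$.

In case (a), we can take this representation to be integral. Its congruence quotients show that $\Theta$ contains every torsion character.

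In case (b), the representation is defined over a finitely generated ring. Some finite product of specializations to number fields is injective on $\Lambda_p$. By restriction of scalars, we get an affine representation over a ring $\ZZ[1/n]$ in which $\Lambda_p$ acts faithfully by translations. Reducing modulo primes $l$, we see that $\Theta$ contains all $l$-torsion characters for almost all $l$. These are dense in every subtorus. So it suffices to find one point of $\Theta$ in $V'$.

Since $w$ is general, the image of $\pi_1(F_w)$ is normal in $\pi_1(Y)$. Hence $\Lambda_w\subseteq\VV_p$ is invariant under $\pi_1(Y)$. Compose $\alpha$ with an equivariant projection $\VV_p\to\Lambda_w\otimes\CC$, and then with a $\QQ$-linear retraction $\CC\to\QQ$. This gives a cocycle with values in $\frac1{n'}\Lambda_w$ for some $n'$. On $\pi_1(F_p)$ it induces a homomorphism $r\colon\Lambda_p\to\frac1{n'}\Lambda_w$ that is the identity on $\Lambda_w$. The new affine representation is integral, so $\chi\circ r\in\Theta$ for every torsion character $\chi$.

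Finally, let $\tau\in V'$ be torsion. The map $r$ is injective on the saturation of $\Lambda_w$ in $\Lambda_p$. So some $\chi\circ r$, with $\chi$ torsion, agrees with $\tau$ on this saturation. It differs from $\tau$ by an element of the identity component of $\ker(\res)$, and hence lies in $V'$.
\end{proof}

\subsection{Generation along the fibers}

\begin{proposition}\label{vertical}
At every point $y\in F_p$, the sheaf $\F$ is generated by the sections of the sheaves $\F\otimes\tau$ near $F_p$, with $\tau\in\Theta$.
\end{proposition}

\begin{proof}
The statement is local over $p$. So we replace $X$ by a connected neighborhood of a connected component of $f^{-1}(F_p)$, proper over a smaller $U$. Let $Z\subseteq U$ be its image.

Suppose first that $\dim Z>0$. For rational $c\geq0$, put
\[
 \F_c=R^jf_*\bigl(\omega_X\otimes\mathcal J(\mm_p^c)\bigr).
\]
Choose $n\geq2$ with $nc$ integral, and a general $\phi\in\mm_p^{nc}$. Then $\mathcal J(\mm_p^c)=\mathcal J(\phi^{1/n})$ near the fiber \cite[\S9.2]{Laz}. So $\omega_X\otimes\mathcal J(\mm_p^c)$ is a summand of the direct image of the canonical bundle of a resolution of the cover $z^n=\phi$. Thus $\F_c$ is geometric near $F_p$, and comes from manifolds that dominate $X$.

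By \S\ref{forms}, $\F_c$ is torsion-free on $f(X)$, and $R^k\pi_*(\F_c\otimes\tau)$ is torsion-free on $Z$ for all $k$ and all $\tau\in\Pic^0(A_p)$. In particular, the $\F_c$ form a decreasing filtration of $\F$. By \eqref{grauert}, $\F_{c,y}\subseteq\mm_y\F_y$ for $c\gg0$.

Let $c<c'$ be consecutive terms in the sequence formed by $0$ and the jumping numbers, and put $\sQ=\F_c/\F_{c'}$. The ideal of the reduced fiber multiplies $\mathcal J(\mm_p^c)$ into $\mathcal J(\mm_p^{c'})$. So $\sQ$ is a coherent sheaf on $F_p$. By torsion-freeness the connecting homomorphisms vanish, and
\begin{equation}\label{onto}
 R^k\pi_*(\F_c\otimes\tau)_p\to H^k(F_p,\sQ\otimes\tau)
\end{equation}
is surjective for all $k$ and $\tau$. If $Z$ is a point, we simply take $\sQ=\F_c=\F$, and \eqref{onto} is again surjective.

In view of \eqref{onto} for $k=0$ and Nakayama's lemma, it suffices to show that each $\sQ$ is generated by its sections twisted by elements of $\Theta$. Since $a_p$ is finite, it is enough to check the hypotheses of Lemma~\ref{criterion} for $a_{p*}\sQ$.

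Let $w\in Z$ be general. Then $\F$ is flat over $Z$ near $w$, and its restriction to the fiber is $R^jf_{w*}\omega_{X_w}$. Let $\F^w$ be the direct image of this sheaf on $A_w$. Since $a_w$ is finite, all of Theorem~\ref{pps} applies to $\F^w$. If $H^k(\sQ\otimes\tau)\ne0$, then $R^k\pi_*(\F\otimes\tau)$ has positive rank on $Z$, by \eqref{onto} and torsion-freeness. By semicontinuity,
\[
 S^k(a_{p*}\sQ)\subseteq\res^{-1}S^k(\F^w).
\]
The right side has real codimension at least $2k$, so $a_{p*}\sQ$ is a GV-sheaf. A component of the left side of complex codimension $k$ must equal a connected component of some $\res^{-1}(V)$, with $V$ a component of $S^k(\F^w)$. By Lemma~\ref{characters}, $\Theta$ is dense in it.

Finally, let $\tau\in\Theta$. The image of $H_p$ in the cohomology of a smooth fiber over $w$ is the pullback of $H^1(A_w)$, so it is a sub-Hodge structure. By Lemma~\ref{cup}, the morphism
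\[
 \textstyle\bigwedge^kH_p\otimes\pi_*(\F_c\otimes\tau)\to R^k\pi_*(\F_c\otimes\tau)
\]
splits, so its cokernel is torsion-free on $Z$. At a general point $w$, it is surjective by base change and Theorem~\ref{pps}(b). Hence it is surjective everywhere. By \eqref{onto}, the module $H^*(A_p,a_{p*}\sQ\otimes\tau)$ is generated in degree zero.
\end{proof}

\subsection{Proofs of Theorem~\ref{B} and Corollary~\ref{C}}

\begin{proof}[Proof of Theorem~\ref{B}]
Fix $y\in Y$, and put $p=\pi(y)$. Finitely many characters in $\Theta$ suffice in Proposition~\ref{vertical}. Choose a pointed finite Galois cover $(Y',y')$ that trivializes them. Then $\F$ is generated at $y'$ by sections defined near the preimage of $F_p$.

This preimage contains the fiber through $y'$ of the fibration that \S\ref{setup} attaches to $Y'$. By Proposition~\ref{horizontal}, applied on $Y'$, the sheaf $\F$ is globally generated at a point over $y$ on some further cover. We may take that cover to be Galois over $Y$. Then $\F$ is globally generated over a whole neighborhood of $y$. Since $Y$ is compact, one finite cover works at all points.
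\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
One implication is Theorem~\ref{B}(a). Conversely, suppose that $\rho$ is not large. Since $Y$ is projective and $\rho$ is faithful, there is a nonconstant map $\iota\colon C\to Y$ from a smooth projective curve that is trivial on fundamental groups.

Let $x\in C$. The line bundle $\omega_C(x)$ is not generated at $x$. It is a summand of the direct image of the canonical bundle of a cyclic cover $X\to C$, branched along a reduced member of $|nx|$ with $n\gg0$. Every finite \'etale cover of $Y$ pulls back to a disjoint union of copies of $C$. So $\iota_*\omega_C(x)$ is not virtually generated, and neither is the direct image of $\omega_X$ on $Y$.
\end{proof}

\end{document}
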